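\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\begin{center}
{\large\bf The Lowest Scale of Decoupling\\ Dynamical Electroweak Symmetry Breaking}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
See-saw models break electroweak symmetry by condensing the standard model doublets with heavy weak singlet fermions. At leading order in the fermion loop we prove a sharp lower bound on the total doublet--singlet mixing in terms of the compositeness scale $\Lambda$. It holds for any number of singlets and any flavour structure. Precision data then require $\Lambda\gtrsim19$ TeV for the whole class, and $\Lambda\gtrsim60$ TeV if only the top quark mixes. We also construct a flavour universal model which saturates the mixing bound and agrees with the data at $\Lambda\simeq31$ TeV. It gives masses to all the quarks and leptons, has a GIM mechanism, and accommodates a 125 GeV pseudo-Goldstone Higgs boson.
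\end{abstract}

\newpage

\section{Introduction}

Electroweak symmetry (EWS) is broken by a scalar which so far looks elementary. If it is really a bound state of fermions, the dynamics that binds it must have a limit in which only the standard model (SM) is left. See-saw models achieve this without new weak doublets. The SM left handed fermions condense with massive weak singlets, and the observed fermion masses arise from mixing. The prototypes are the top see-saw \cite{tseesaw} and the flavour universal model \cite{fu}. Evans \cite{evans} reviewed their decoupling limit and reported lower limits of 1--3 TeV on the scale of the new interactions (see also \cite{precision}). The Higgs mass was expected to be 300--600 GeV.

That expectation failed, but the framework survived. Cheng, Dobrescu and Gu \cite{cdg}, and independently Fukano {\it et al.} \cite{fkmy}, made the Higgs of the top see-saw a light pseudo-Goldstone boson. With one singlet quark, isospin violation required a chiral symmetry breaking scale $f>3.5$ TeV \cite{cdg}. Adding a partner for the bottom quark is constrained by $Z\to b\bar b$ \cite{cgg,cg}. Cheng and Gu \cite{cg} lowered the scale by adding a new weak doublet.

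These results concern particular singlet sectors. General fits limit the mixing angles \cite{ps} but do not tie them to the compositeness scale $\Lambda$. Dimensional analysis suggests effects of order $v^2/\Lambda^2$ \cite{ch}, but does not exclude a singlet sector in which they are absent. How low, then, can $\Lambda$ be if the singlet sector is arbitrary? We obtain three results.
\begin{itemize}
\item The singlet content of the SM left handed fermions, summed over flavour and colour, is at least $8\pi^2\e\,\hat v^2/\Lambda^2$. Here $\e=2.718\ldots$, and $\hat v^2\simeq0.85\,v^2$ is the part of $v^2$ not supplied by the top quark loop. The data then require $\Lambda\gtrsim19$ TeV, whichever fermions condense.
\item If only the top mixes, $\Lambda\gtrsim60$ TeV however many singlets are added.
\item There is a flavour universal model with a 125 GeV Higgs which is allowed at half that scale. Its top-induced quartic coupling is about eight times smaller than in \cite{cdg}, and so is close to the observed value.
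\end{itemize}
All three hold at leading order in the fermion loop, the usual large $N$ approximation for these models.

Section 2 derives the bound on the mixing, and Section 3 applies it to the top see-saw. Section 4 presents the new model. In Section 5 we compare both the general class and the model with the data.

\section{See-saw models and the rate of decoupling}

By a see-saw model we mean the SM fermions together with any number of vector-like weak singlets. The singlet mass terms and the scalar four fermion interactions are arbitrary, except that they conserve baryon and lepton number. The vacuum preserves colour and electric charge.

The interactions are written using auxiliary scalars, whose kinetic and quartic terms come from the fermion loop. We use the compositeness condition of \cite{bhl}: these terms vanish at some $\overline{\rm MS}$ scale $\mu_0$. We define
\begin{equation}
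\Lambda^2=\e^{1/2}\mu_0^2,\qquad L_k=\ln(\Lambda^2/m_k^2).
\end{equation}
This is the convention in which the Pagels--Stokar relation \cite{pagels} for a heavy singlet is a pure logarithm, as in \cite{fu,cdg}. If the interactions come from a broken gauge group, $\Lambda$ is of the order of the gauge boson mass. As always in such models, another regulator would change numerical limits on $\Lambda$ by a factor of order one.

We do not need to solve the gap equations. Whatever their solution, it gives a mass matrix in each of the four charge sectors. Let $|k\rangle\in\mathbb C^3$ be the doublet component of the left handed mass eigenstate $k$, and let $N_k$ be its number of colours. In each sector unitarity gives
\begin{equation}
\sum_k|k\rangle\langle k|=1,\qquad 0\le w_k\equiv\langle k|k\rangle\le1 .
\label{complete}
\end{equation}
A SM fermion $f$ has singlet content $\epsilon_f=1-w_f$. Taking the trace of (\ref{complete}), the total mixing is
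\begin{equation}
E\equiv\sum_{f}N_f\,\epsilon_f=\sum_{k\ {\rm heavy}}N_k w_k .
\end{equation}

The weak isospin currents are purely left handed, with couplings $\langle k|l\rangle$. The $W$ and $Z$ masses come entirely from the two point functions of these currents at zero momentum, since the conserved electromagnetic current does not contribute. For squared masses $a$ and $b$, and $\Delta=xa+(1-x)b$, the loop integral is
\begin{align}
J(a,b)&=2\int_0^1dx\,\Delta\ln\frac{\mu_0^2}{\Delta}=\frac{a^2L_a-b^2L_b}{a-b}\nonumber\\
&=aL_a+bL_b-\int_0^\infty dp^2\,\frac{a}{p^2+a}\,\frac{b}{p^2+b},
\label{J}
\end{align}
where $L_a=\ln(\Lambda^2/a)$. The charged and neutral decay constants are
\begin{align}
8\pi^2v_W^2&=\sum_{q,\ell}N\sum_{k\in U,\,l\in D}|\langle k|l\rangle|^2J(m_k^2,m_l^2),\nonumber\\
8\pi^2v_Z^2&=\frac12\sum_{q,\ell}N\Big(\sum_{k,l\in U}+\sum_{k,l\in D}\Big)|\langle k|l\rangle|^2J(m_k^2,m_l^2).
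\end{align}
The outer sum is over quarks and leptons, and $U$, $D$ are the sectors with $T_3=\pm\frac12$. For each sector define the positive semidefinite $3\times3$ matrix
\begin{equation}
P(p^2)=\sum_k|k\rangle\langle k|\,\frac{m_k^2}{p^2+m_k^2}.
\end{equation}
Inserting the last form of (\ref{J}) and using (\ref{complete}), we find
\begin{align}
8\pi^2v_W^2&=\sum_kN_kw_km_k^2L_k-\sum_{q,\ell}N\int_0^\infty dp^2\,\Tr\,P_UP_D,
\label{vw}\\
16\pi^2(v_W^2-v_Z^2)&=\sum_{q,\ell}N\int_0^\infty dp^2\,\Tr\,(P_U-P_D)^2 .
\label{rhoexact}
\end{align}
Both are exact in the mixing angles. The second is a compact form of the known fermion contribution to $\rho$ \cite{rho}.

The trace of a product of two positive semidefinite matrices is non-negative, so dropping the last term of (\ref{vw}) gives an upper bound. Among the light states only the top matters, and $w_t\le1$. We set $v_W=v=246$ GeV and write $M_k$ for the heavy masses. Then
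\begin{equation}
\sum_{k\ {\rm heavy}}N_kw_kM_k^2\ln\frac{\Lambda^2}{M_k^2}\ \ge\ 8\pi^2v^2-3m_t^2\ln\frac{\Lambda^2}{m_t^2}\ \equiv\ 8\pi^2\hat v^2 .
\label{sum}
\end{equation}
The function $M^2\ln(\Lambda^2/M^2)$ has its maximum, $\Lambda^2/\e$, at $M^2=\Lambda^2/\e$. Therefore
\begin{equation}
\boxed{\,E\ \ge\ 8\pi^2\e\,\frac{\hat v^2}{\Lambda^2}\ \simeq\ 215\,\frac{\hat v^2}{\Lambda^2}\,.}
\label{main}
\end{equation}
Every $\epsilon_f$ is non-negative. The singlet sector can thus move the mixing from one flavour to another, but cannot reduce the total below (\ref{main}). The model of Section 4 shows that the constant cannot be improved.

Raising $\Lambda$ increases the left side of (\ref{sum}) and decreases the right. So (\ref{sum}) remains true if $\Lambda$ is replaced by any $\Lambda_0\ge\Lambda$, a fact we shall use twice. The inequality also survives attractive four fermion interactions in vector channels. In a stable vacuum $v_W^2$ is then the minimum, over the auxiliary vector fields, of a quadratic form whose value at zero field is (\ref{vw}).

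We shall also need $\Delta\rho=\alpha T$, the excess of $\rho$ over its SM value. For the quarks write
\[
P_U-P_D=|t\rangle\langle t|\,\frac{m_t^2}{p^2+m_t^2}+H,
\]
where $H$ collects the heavy states. For the leptons there is only $H$. Let $\epsilon_{fk}=|\langle f|k\rangle|^2$, so that $\epsilon_f=\sum_k\epsilon_{fk}$ to first order, and let $\ell_k=\ln(M_k^2/m_t^2)$. We expand the square in (\ref{rhoexact}), set $V_{tb}=1$, and keep the terms containing $m_t^2$ to first order in the mixing:
\begin{equation}
\Delta\rho=\frac{3m_t^2}{8\pi^2v^2}\Big[\sum_k\epsilon_{tk}(\ell_k-1)-\sum_k\epsilon_{bk}\ell_k\Big]
+\frac{1}{16\pi^2v^2}\sum_{q,\ell}N\int_0^\infty dp^2\,\Tr H^2 .
\label{rho}
\end{equation}
For a single top partner this agrees with eq.~(4.5) of \cite{cdg}.

In numerical limits we assume that the new fermions lie between 1 TeV and $\Lambda$. In the logarithmic terms we use $m_t=150$ GeV, a typical running mass over the range of the logarithm. We omit loops of composite scalars, and direct contributions to observables from further operators at the cutoff.

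\section{The top see-saw and its cost}

Suppose that only the top mixes, but with arbitrarily many singlets. Then $H$ is the single function
\[
H=\sum_k\frac{\sigma_k}{p^2+M_k^2},\qquad \sigma_k=w_kM_k^2,
\]
and (\ref{sum}) reads $3\sum_k\sigma_kL_k\ge8\pi^2\hat v^2$. We bound the two terms of (\ref{rho}) in turn.

Let $M_*=\Lambda/\e$ and $u_k=\ln(M_k^2/M_*^2)=2-L_k$. The inequality $(u/2)\coth(u/2)\ge1$ is equivalent to $u/(\e^u-1)\ge1-u/2$. Hence
\begin{equation}
\int_0^\infty dp^2\,H\,\frac{M_*^2}{p^2+M_*^2}=\sum_k\frac{\sigma_ku_k}{\e^{u_k}-1}\ \ge\ \frac12\sum_k\sigma_kL_k .
\end{equation}
The square of $M_*^2/(p^2+M_*^2)$ integrates to $M_*^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\int_0^\infty dp^2\,H^2\ \ge\ \frac{\e^2}{4\Lambda^2}\Big(\sum_k\sigma_kL_k\Big)^2 .
\end{equation}
Equality holds for one singlet of mass $M_*$. Spreading the condensate over many singlets cannot reduce this term.

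In the first term of (\ref{rho}) we write $w_k=\sigma_kL_k\cdot\e^{L_k}/(L_k\Lambda^2)$. Combining the two terms,
\begin{equation}
\Delta\rho\ \ge\ \frac{\pi^2\e^2}{3}\,\frac{\hat v^4}{v^2\Lambda^2}
+\frac{m_t^2\hat v^2}{v^2\Lambda^2}\,\min_L\frac{\e^L}{L}\Big(\ln\frac{\Lambda^2}{m_t^2}-1-L\Big),
\label{toprho}
\end{equation}
where $L$ runs over the allowed singlet masses. If $\Lambda\le60$ TeV we may evaluate this at $\Lambda_0=60$ TeV. There $\hat v^2=0.831\,v^2$, and the minimum is 27, at $L\simeq1.1$. So
\[
\Delta\rho\ge(16.8+8.3)\,v^2/\Lambda_0^2=4.2\times10^{-4}.
\]

The measured $W$ mass is $80.3625\pm0.0077$ GeV and its SM value is $80.3558\pm0.0061$ GeV \cite{gfitter}. Since $\delta m_W/m_W=0.716\,\Delta\rho$, the one-sided 95\% confidence limit is $\Delta\rho<4.0\times10^{-4}$. The contribution of $S$, given in Section 5, changes the comparison by about 2\%. We conclude that
\begin{equation}
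\Lambda\gtrsim60\ {\rm TeV}\qquad\mbox{(only the top mixes)}.
\label{toplimit}
\end{equation}
Part of the gain over \cite{cdg} is due to better data. The independence of the number and masses of the singlets is due to (\ref{toprho}).

With only three colours in the loop, corrections to (\ref{toplimit}) may be sizeable. Ref.~\cite{cdg} estimates scalar loops by a replacement that amounts to multiplying $\sigma_k$ by $6/11$. Taken literally, this would lower the limit to about 38 TeV.

\section{A viable flavour universal model}

The top see-saw puts all the mixing required by (\ref{main}) in one member of one doublet. We now share it among all 24 left handed fermions, as in \cite{fu}, while keeping the Higgs light.

Label the twelve SM doublets $\psi_L^i$ and their right handed partners $f_R^i$, including right handed neutrinos. For each doublet add a pair of Dirac weak singlets $\Psi^i=(\chi^i,\omega^i)$ with the charges of $f_R^i$. Besides the fermion and gauge kinetic terms, the Lagrangian is
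\begin{equation}
-{\cal L}=\Big[\sum_i\big(\bar\psi_L^i\Sigma\Psi_R^i+\bar\Psi_L^i\Phi\Psi_R^i\big)+\bar\Psi_L\hat\mu f_R+{\rm h.c.}\Big]
+\frac{|\Sigma|^2}{G}+\frac{|\Phi-M_0|^2}{G'} .
\label{model}
\end{equation}
Here $\Sigma=\sigma+i\vec\tau\cdot\vec\pi$ and $\Phi=\phi+i\vec\tau\cdot\vec\eta$ are auxiliary fields, with $|\Sigma|^2=\sigma^2+\vec\pi^2$ and likewise for $\Phi$. Eliminating them leaves two four fermion interactions and a common singlet mass $M_0$. The only flavour violation is in $\hat\mu$, which consists of one $3\times3$ mass matrix for each charge sector.

For $G=G'$ the interactions have an $Sp(4)$ symmetry which rotates $\psi_L$ into $\Psi_L$ and $\Sigma$ into $\Phi$. It is broken only by the singlet masses and the electroweak couplings. The Higgs doublet $\Sigma$ is a pseudo-Goldstone boson of this symmetry.

The ingredients have precedents. The pseudo-Goldstone mechanism is that of \cite{cdg,fkmy}. An $Sp(4)$ for the third generation quarks was considered in \cite{cg} and set aside because of $Z\to b\bar b$. The flavour structure is that of the elementary Higgs model studied in \cite{ps}. The effects we find below come from letting the symmetry act equally on all twelve doublets.

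In the vacuum $\Sigma=m$ and $\Phi=M$, with $\theta\equiv m/M\ll1$. In each charge sector, rotate $f_R$ by one unitary matrix and $\psi_L,\Psi_L,\Psi_R$ by another, so as to diagonalize $\hat\mu$. The mass matrix splits into blocks
\begin{equation}
\begin{pmatrix}0&m\\ \mu_f&M\end{pmatrix},\qquad
m_f\simeq m\sin\gamma_f,\qquad \epsilon_f\simeq\theta^2\cos^4\gamma_f,
\label{block}
\end{equation}
where $\tan\gamma_f=\mu_f/M$. There are no tree level flavour changing neutral currents, and the mismatch between the up and down rotations is the CKM matrix. All the observed masses and mixings can therefore be reproduced.

Only $\gamma\equiv\gamma_t$ is appreciable. We write $s=\sin\gamma$, $c=\cos\gamma$ and $M_T=M/c$, and let $L$ and $L_T$ be the logarithms for $M$ and $M_T$. To leading order in $\theta$, (\ref{vw}) gives
\begin{equation}
8\pi^2\hat v^2=m^2(21L+3c^2L_T),\qquad E=(21+3c^4)\,\theta^2 .
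\label{vmodel}
\end{equation}
At fixed $\Lambda/M$ all deviations from the SM fall as $\theta^2\propto\hat v^2/\Lambda^2$, so the model has a decoupling limit. For $L=1$ and $\gamma\to0$ it gives equality in (\ref{main}). With the physical top mass it is within one percent of equality.

We turn to the Higgs mass. The $SU(2)$ phases of constant $\Sigma$ and $\Phi$ can be absorbed into $\psi_L$ and $\Psi_R$, which do not appear in the $\hat\mu$ term. The fermion loop thus depends only on $m=|\Sigma|$ and $M=|\Phi|$, and the potential is
\begin{equation}
16\pi^2V=Am^2+BM^2-2C\phi+\sum_kN_kF(m_k^2),\qquad F(z)=z^2\Big(\ln\frac{\Lambda^2}{z}+1\Big).
\end{equation}
The quadratic divergence is proportional to $m^2+M^2$ and has been absorbed in $A$ and $B$. So $B-A=16\pi^2(1/G'-1/G)$, while $C=16\pi^2M_0/G'$. For $C>0$ the minimum has $\vec\eta=0$ and $\phi=M$, and the $\vec\eta$ are massive.

It is convenient to use the variables $x=m^2$ and $R=m^2+M^2$. There are 21 heavy states of squared mass $R$. The top block has squared masses $z$ and $R_T-z$, where $R_T=R+\mu_t^2$ and $z=(x\mu_t^2+z^2)/R_T$. Using $F'(R_T)=R_T(2L_T+1)$ and $F''(R_T)=2L_T-1$, with $L_T=\ln(\Lambda^2/R_T)$, we have to order $x^2$
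\begin{equation}
F(R_T-z)+F(z)=F(R_T)-x\mu_t^2(2L_T+1)+z^2\Big(\ln\frac{R_T}{z}-\frac12\Big).
\end{equation}
We match to the SM at the scale $M_T$. This means subtracting the SM top loop, which is $z^2[\ln(R_T/z)+\frac32]$ for each colour. What remains is
\begin{align}
16\pi^2V={}&(A-B)x+BR-2C\sqrt{R-x}+21F(R)+3F(R_T)\nonumber\\
&-3x\mu_t^2(2L_T+1)-6s^4x^2 .
\end{align}
Given $m$, $M$, $\mu_t$ and $B-A$, the two gap equations are solved by choosing $B$ and $C$. For $x\ll R$ the equation $\partial V/\partial x=0$ gives
\begin{equation}
d\equiv\frac{C}{2M^3}=\frac32(2L_T+1)\tan^2\gamma+\frac{B-A}{2M^2}.
\label{d}
\end{equation}
The matrix of second derivatives of $16\pi^2V$ with respect to $(x,R)$ is
\begin{equation}
\begin{pmatrix}d-12s^4&6s^2-d\\ 6s^2-d&d+u\end{pmatrix},\qquad u=21(2L-1)+3(2L_T-1).
\end{equation}

To normalize the Higgs field $h$, subtract from (\ref{vw}) the SM top loop $3m_t^2[\ln(M_T^2/m_t^2)+\frac12]$. This gives
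\begin{equation}
h^2=\frac{n\,x}{8\pi^2},\qquad n=21L+3L_T-\frac32s^2,\qquad y_t^2(M_T)=\frac{16\pi^2s^2}{n}.
\label{norm}
\end{equation}
Eliminating the heavy mode $R$ and writing $V=\lambda h^4/4+\ldots$, we obtain
\begin{equation}
\lambda(M_T)=\frac{8\pi^2}{n^2}\left[d-12s^4-\frac{(d-6s^2)^2}{d+u}\right].
\label{lambda}
\end{equation}
The vacuum is a local minimum when $d$, $u$ and $\lambda$ are positive, as they are in all the cases below.

The bracket in (\ref{lambda}) increases with $d$, its derivative being $(u+6s^2)^2/(d+u)^2$. The limit $d\to\infty$ corresponds to a rigid singlet mass and returns the heavy Higgs of \cite{fu,evans}, with $m_h\simeq2m$ at large $L$. At the symmetric point $A=B$, for large $L$ and small $\gamma$, we find instead
\begin{equation}
\lambda\simeq\frac{3}{24}\,\frac{y_t^2}{2}.
\end{equation}
The corresponding top see-saw result is $\lambda=y_t^2/2$. That gives $m_h\simeq185$ GeV, which other effects must then reduce \cite{cdg}. The factor $3/24$ arises because all 24 fermions generate the Higgs kinetic term, while only the three colours of top have a large $\mu_f$.

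Table 1 evaluates (\ref{vmodel}), (\ref{d}), (\ref{norm}) and (\ref{lambda}) at $\theta^2=5\times10^{-4}$, which we show in Section 5 to be allowed. The values of $y_t$ and $\lambda_{\rm SM}$ follow from SM running \cite{running}. For the Higgs mass we use
\[
m_h^2\simeq(125\ {\rm GeV})^2+0.8\times2v^2(\lambda-\lambda_{\rm SM}).
\]
The factor $0.8$ is $\exp[-\int d\ln Q\,(48\lambda+12y_t^2-9g^2-3g'^2)/16\pi^2]$, integrated from $m_t$ to $M_T$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|cccc|ccc|cc}
$\Lambda/M$&$m$&$M$&$M_T$&$\Lambda$&$y_t^2$&$s^2$&$\lambda_{\rm SM}$&$\lambda$&$m_h$\\
&GeV&TeV&TeV&TeV&&&&&GeV\\ \hline
$\sqrt\e$&416&18.6&19.4&31&0.57&0.085&0.063&0.043&117\\
3&282&12.6&14.0&38&0.58&0.19&0.066&0.039&114\\
10&194&8.7&11.3&87&0.59&0.41&0.068&0.048&117
\end{tabular}
\caption{The model at $\theta^2=5\times10^{-4}$. Couplings are evaluated at $M_T$. The last two columns refer to the symmetric point $A=B$.}
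\end{table}

The symmetric point comes within 10\% of the observed Higgs mass. By monotonicity, one value of $B-A$ gives 125 GeV exactly. For $\Lambda=3M$ it raises $d$ from $1.75$ to $2.7$, a shift smaller than the top contribution.

The Higgs mass is nevertheless fitted and not predicted, because electroweak gauge loops give a cutoff dependent contribution to $B-A$. The estimate in \cite{cdg} is $\delta\lambda\simeq-0.003\,(M_\rho/f)^2$, where $M_\rho$ cuts off the loop and here $f\simeq v/\theta$. For $M_\rho=\Lambda=3M$ this is about $-0.04$. Its sign is unfavourable, but its size is again that of $\lambda_{\rm SM}$. For the first two rows of the table, no large cancellation in the quartic coupling is needed.

\section{Experimental limits}

We first treat an arbitrary see-saw model, to first order in the mixing. The left handed $Z$ coupling of $f$ becomes $T_3(1-\epsilon_f)-Qs_W^2$. The muon decay amplitude is reduced by the fraction
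\[
\delta=\tfrac12(\epsilon_e+\epsilon_\mu+\epsilon_{\nu_e}+\epsilon_{\nu_\mu}).
\]

The fermion loop contributes to $\Delta\rho$ through (\ref{rho}). It also contributes to $S=16\pi(\Pi'_{33}-\Pi'_{3Q})$ \cite{stu}. Below $M_k$, a light left handed fermion with $W^3$ charge $T_3'$ adds $-T_3'(T_3'-Q)\ln(M_k^2/m_Z^2)/24\pi^2$ to $\Pi'_{33}-\Pi'_{3Q}$. Setting $T_3'=T_3(1-\epsilon_f)$ gives, to logarithmic accuracy,
\begin{equation}
S=\frac{2}{3\pi}\sum_{f,k}N_f\,\epsilon_{fk}\Big(\frac12-T_3Q\Big)\ln\frac{M_k^2}{m_Z^2}.
\label{S}
\end{equation}
The corresponding logarithm cancels in $U$.

With $\alpha$, $m_Z$ and the muon lifetime as inputs, the standard relations \cite{stu,burgess} are
\begin{align}
\delta s_W^2&=\frac{\frac14\alpha S-s_W^2c_W^2(\Delta\rho+\delta)}{c_W^2-s_W^2},\qquad
\frac{\delta m_W}{m_W}=\frac{c_W^2\Delta\rho+s_W^2\delta-\frac12\alpha S}{2(c_W^2-s_W^2)},\nonumber\\
\Gamma_f&\propto N_f(1+\Delta\rho+\delta)\Big[\big(T_3(1-\epsilon_f)-Qs_W^2\big)^2+Q^2s_W^4\Big].
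\label{obs}
\end{align}
We take $s_W^2=0.2315$, $\alpha=1/128$ and a QCD factor $1.04$ in the quark widths. Let $E_\nu$, $E_\ell$, $E_{uc}$, $E_{ds}$ and $E_b$ be the sums of $N_f\epsilon_f$ over the neutrinos, the charged leptons and the quarks indicated. Then
\begin{align}
\delta m_W/m_W={}&0.7155\,\Delta\rho+0.2155\,\delta-0.4655\,\alpha S,\nonumber\\
\delta\Gamma_Z/\Gamma_Z={}&1.351(\Delta\rho+\delta)-0.493\,\alpha S-0.1333E_\nu-0.0716E_\ell\nonumber\\
&-0.0959E_{uc}-0.1173(E_{ds}+E_b),\\
\delta R_b/R_b={}&-0.060(\Delta\rho+\delta)+0.085\,\alpha S\nonumber\\
&+0.137E_{uc}+0.168E_{ds}-0.595E_b .\nonumber
\end{align}

None of these alone bounds the total mixing. Lepton mixing can cancel quark mixing in $\Gamma_Z$, and bottom mixing can make $\Delta\rho$ negative. There is, however, a combination to which every flavour contributes with the same sign:
\begin{align}
X\equiv{}&6.25\,\frac{\delta m_W}{m_W}-\frac{\delta\Gamma_Z}{\Gamma_Z}-0.18\,\frac{\delta R_b}{R_b}\nonumber\\
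={}&3.13\,\Delta\rho+0.007\,\delta-2.43\,\alpha S\nonumber\\
&+0.133E_\nu+0.072E_\ell+0.071E_{uc}+0.087E_{ds}+0.224E_b .
\label{X}
\end{align}

To see this, suppose that $\Lambda\le\Lambda_0=19$ TeV. Then $\ell_k<9.7$ and $\ln(M_k^2/m_Z^2)<10.7$. Insert (\ref{rho}) and (\ref{S}) in (\ref{X}), and drop the non-negative terms in $\delta$ and $\Tr H^2$. The coefficient of each $N_f\epsilon_{fk}$ is then at least the total shown here:
\begin{center}
\begin{tabular}{l|ccc|c}
$f$&vertex&from $\Delta\rho$&from $S$&total\\ \hline
$\nu_e,\nu_\mu,\nu_\tau$&0.133&0&$-0.022$&0.111\\
$e,\mu,\tau$&0.072&0&0&0.072\\
$u,c$&0.071&0&$-0.007$&0.064\\
$d,s$&0.087&0&$-0.014$&0.073\\
$b$&0.224&$-0.143$&$-0.014$&0.067\\
$t$&0&$0.0147(\ell_k-1)$&$-0.007$&see below
\end{tabular}
\end{center}
For the top the total exceeds $0.064$ if $M_k>2.8$ TeV. Between 1 and 2.8 TeV it exceeds $0.033$, and in that range the weight $\e M_k^2\ln(\Lambda_0^2/M_k^2)/\Lambda_0^2$ is below $0.23$. The weight never exceeds one, so in every case the coefficient is at least $0.064$ times the weight. Summing and applying (\ref{sum}) at $\Lambda_0$, where $8\pi^2\hat v^2=4.13$ TeV$^2$, we get
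\begin{equation}
X\ \ge\ 0.064\times8\pi^2\e\,\frac{\hat v^2}{\Lambda_0^2}=2.0\times10^{-3}.
\end{equation}

The data and their SM values, from Table 2 of \cite{gfitter}, are
\begin{center}
\begin{tabular}{l|cc}
&measured&SM\\ \hline
$m_W$ (GeV)&$80.3625\pm0.0077$&$80.3558\pm0.0061$\\
$\Gamma_Z$ (GeV)&$2.4955\pm0.0023$&$2.4945\pm0.0006$\\
$R_b$&$0.21629\pm0.00066$&$0.21588\pm0.00009$
\end{tabular}
\end{center}
Adding errors in quadrature gives $X=(-0.22\pm1.34)\times10^{-3}$. The one-sided 95\% confidence limit is $X<2.0\times10^{-3}$, and so
\begin{equation}
\boxed{\,\Lambda\gtrsim19\ {\rm TeV}\qquad\mbox{(any singlet sector)}.\,}
\label{limit}
\end{equation}

This is about ten times the precision limits of \cite{evans,precision}. Those came from exchange of the flavour gauge bosons, whereas (\ref{limit}) comes from the mixing needed to generate $v$. Dijet data now exclude left handed quark contact interactions up to scales of 17 or 37 TeV, depending on the sign \cite{cms}. They constrain only models with such interactions among the light quarks, while (\ref{limit}) applies whichever fermions feel the new force.

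It remains to test the model of Section 4. All its fermions except the top have $\epsilon_f=\theta^2$, so $\delta=2\theta^2$. Their $Z$ couplings can be written as
\[
(1-\theta^2)\big[T_3-Qs_W^2(1+\theta^2)\big].
\]
The prefactor cancels against $\delta$ in all the rates, as it does for the charged current. By (\ref{obs}), the effective value of $s_W^2$ shifts by $-s_W^2\theta^2/(c_W^2-s_W^2)$, and $\delta m_W/m_W$ is equal and opposite to this. These are exactly the effects of $\alpha S=-4s_W^2\theta^2$ with $T=0$. The same effect is known from fermion delocalization in Higgsless models \cite{deloc}. Because $b$ mixes just as the lighter quarks do, there is no separate constraint from $R_b$.

Adding the loop (\ref{S}), we have
\begin{equation}
\alpha S_{\rm eff}\simeq-\Big[4s_W^2-\frac{4\alpha}{\pi}\ln\frac{M^2}{m_Z^2}\Big]\theta^2\simeq-0.83\,\theta^2 .
\end{equation}
Eq.~(\ref{rho}), with $\epsilon_t=c^4\theta^2$ and $\epsilon_b=\theta^2$, gives $\alpha T$ between $-0.03\,\theta^2$ and $-0.08\,\theta^2$ for the rows of Table 1. At $\theta^2=5\times10^{-4}$ this means $S_{\rm eff}\simeq-0.053$, with $T$ between $-0.002$ and $-0.005$.

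The global fit with $U=0$ gives $S=0.01\pm0.07$ and $T=0.02\pm0.05$, with correlation $0.94$ \cite{gfitter}. In these two variables the three rows have $\chi^2$ between $1.9$ and $2.2$, against $0.6$ for the SM. All three are allowed.

The interactions (\ref{model}) do not produce appreciable contact terms among the light quarks, since each bilinear in them contains $\Psi_R$. The model is therefore viable at $\Lambda=31$ TeV. If one prefers to keep the singlets further from the cutoff, the choice $\Lambda=3M$ is viable at 38 TeV.

\section{Conclusions}

In a see-saw model the mixing between doublets and singlets is what generates the $W$ mass, so it cannot be removed at fixed $\Lambda$. The bound (\ref{main}) makes this quantitative for every singlet sector. Together with the model of Section 4, it places the lowest compositeness scale allowed for the class between 19 and 31 TeV. Models in which only the top mixes need at least 60 TeV in the same approximation. The flavour universal idea, whose original form is excluded by the Higgs mass, becomes viable once the singlet mass is dynamical.

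These are leading order statements. Scalar loops may narrow the gap between the top see-saw and the universal model, and unrelated operators at the cutoff could be arranged to cancel against the mixing in the observables. Theories with new doublets \cite{cg}, or with extended bound state wave functions \cite{hill}, lie outside the class we have treated.

The new model lowers the scale but does not remove the fine tuning, since $v^2/f^2\simeq\theta^2$ must still be made small by hand. Its fermion mass matrices are inputs, and we have not derived its interactions from a gauge theory. It does make a definite prediction: a negative $S$, with $T$ close to zero and with universal couplings for all fermions but the top. A more precise measurement of $m_W$ and of the weak mixing angle will test it.

\end{document}
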